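\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Or}{{\rm O}}
\newcommand{\Oi}{{\rm O}^\infty}
\newcommand{\rmd}{{\rm d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qf}{\mathfrak{Q}}

\title{Horseshoes and elliptic islands in billiards with curvature jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study billiards inside convex $C^1$ curves made of finitely many smooth arcs of positive curvature. If the curvature has a jump, we find a set of Hausdorff dimension two, accumulating on the boundary, on which the return map is uniformly hyperbolic and conjugate to a mixing Markov shift on infinitely many symbols. For circular polygons, we prove that the semiconjugacy of Clarke and Ram\'irez-Ros is a conjugacy. When the curvature jumps at every node, we determine the optimal constant in the speed of approach to the boundary and the exact asymptotic number of $(p,q)$-periodic trajectories. Hyperbolicity does not extend to a whole neighbourhood of the boundary: a generic circular polygon has elliptic islands accumulating on it. The same construction disproves an ergodicity conjecture of B\'alint, Hal\'asz, Hern\'andez-Tahuil\'an and Sanders.
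\end{abstract}

\noindent\textbf{Keywords:} Billiards, circular polygons, symbolic dynamics, Hausdorff dimension, periodic trajectories, elliptic islands

\section{Introduction}

A \emph{billiard trajectory} inside a closed plane curve $\Gamma$ is a polygonal line with vertices on $\Gamma$ that obeys the law of reflection at each vertex. When $\Gamma$ is strictly convex, the fate of the trajectories that slide along it depends on its smoothness. Lazutkin~\cite{Laz} proved that they are trapped between caustics if the curvature is smooth and positive. Hubacher~\cite{Hub} proved that one jump of the curvature removes all caustics near $\Gamma$.

Clarke and Ram\'irez-Ros~\cite{CRR} described what replaces the caustics in \emph{circular polygons}, the strictly convex $C^1$ curves, other than circles, made of finitely many circular arcs. Their main theorem gives a set of sliding trajectories on which a return map is \emph{semi}conjugate to a shift on infinitely many symbols. They expected that this could be upgraded to a conjugacy. We prove that it can, we remove the restriction to circular arcs, and we show where the hyperbolic picture ends.

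A \emph{piecewise smooth oval} is a closed convex $C^1$ curve formed by $k\ge1$ arcs, each of them $C^\infty$ with positive curvature up to and including its endpoints. These endpoints are the \emph{nodes}. A \emph{jump} is a node where the curvature is discontinuous. A \emph{curved $k$-gon}, or \emph{curved polygon}, is a piecewise smooth oval all of whose $k$ nodes are jumps. Every circular polygon is a curved polygon. The billiard map $f$ is a homeomorphism of $\M=\Gamma\times[0,\pi]$ that preserves the area $\sin\theta\,\rmd s\,\rmd\theta$. We write $(z_t,\theta_t)=f^t(z,\theta)$ for the impact points and angles. By time reversal, it is enough to work near $\theta=0$.

Our main results are the following.

\begin{theorema}\label{A}
If $\Gamma$ is a piecewise smooth oval with at least one jump, then there is a set $\Lambda\subset\M$ accumulating on $\partial\M$ such that the return map $F:\Lambda\to\Lambda$ is uniformly hyperbolic and topologically conjugate to a mixing Markov shift on infinitely many symbols, which contains the full $N$-shift for every $N$. If $\Gamma$ is a circular polygon, the semiconjugacy of~\cite{CRR} is a conjugacy.
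\end{theorema}

Precise statements are Theorems~\ref{thm:conj} and~\ref{thm:CRR} in Section~\ref{sec:symbolic} and Theorem~\ref{thm:weak} in Section~\ref{sec:weak}. For curved polygons the shift is explicit, and its transition rule is optimal up to an additive constant (Proposition~\ref{prop:exist}). Theorem~\ref{A} applies to every elliptic polygon that is not $C^2$. An extension to generic elliptic polygons was predicted in~\cite{CRR}.

Following~\cite{CRR}, a sliding trajectory is \emph{forward bounded} ($\mathcal B^+$) if $\inf_{t\ge0}\theta_t>0$, \emph{forward asymptotic} ($\mathcal A^+$) if $\theta_t\to0$ as $t\to+\infty$, and \emph{forward oscillatory} ($\mathcal O^+$) otherwise. The backward classes carry a minus sign. In circular polygons all nine combinations are nonempty~\cite{CRR}. We show that they are as large as dimension allows.

\begin{theorema}\label{B}
Let $\Gamma$ be a piecewise smooth oval with at least one jump. Then $\Lambda\cap\mathcal X^-\cap\mathcal Y^+$ has Hausdorff dimension two for all $\mathcal X,\mathcal Y\in\{\mathcal B,\mathcal O,\mathcal A\}$. So does the set of points of $\Lambda$ for which $|t|\theta_t$ stays between two positive constants as $|t|\to\infty$. If $\Gamma$ has no jump, then $\liminf_{t\to+\infty}\sqrt t\,\theta_t>0$ for every trajectory.
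\end{theorema}

Thus a piecewise smooth oval admits a linear approach to the boundary if and only if it is not $C^2$. The sets $\mathcal A^\pm$ have zero area, by Poincar\'e recurrence.

It was proved in~\cite{CRR} that $1/t$ is the optimal order of $\theta_t$ in circular polygons. We find the optimal constant, which depends on the impact point.

\begin{theorema}\label{C}
If $\Gamma$ is a curved polygon, there is an explicit positive function $\Theta$ on $\Gamma$ such that every trajectory satisfies
\[
\liminf_{t\to+\infty}\, t\theta_t/\Theta(z_t)\ge1 .
\]
The initial conditions for which $t\theta_t/\Theta(z_t)\to1$ form a set of Hausdorff dimension two.
\end{theorema}

The formula for $\Theta$ is~\eqref{eq:Theta} in Section~\ref{sec:speed}.

Let $\Pi(p,q)$ be the set of periodic trajectories that close after $p$ counter-clockwise turns and $q$ impacts. We identify trajectories that differ only in the choice of the first impact.

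\begin{theorema}\label{D}
If $\Gamma$ is a curved $k$-gon and $p\ge1$ is fixed, then
\[
\#\Pi(p,q)=\frac{2^{kp}\,V_p}{p}\,q^{kp-1}+\Or(q^{kp-2})\qquad\text{as }q\to\infty,
\]
where $V_p>0$ is the volume of the polytope~\eqref{eq:polytope}.
\end{theorema}

For circular polygons, the same volume appears in a lower bound of~\cite{CRR}. That bound counts trajectories with a marked turn, which accounts for the factor $1/p$. Theorem~\ref{D} shows that it is asymptotically exact.

One may ask whether \emph{all} trajectories that stay close to the boundary are hyperbolic. The answer is negative.

\begin{theorema}\label{E}
In the space of circular $k$-gons, the billiard is non-ergodic on an open dense set, and it has elliptic islands accumulating on $\partial\M$ on a residual set. The same holds inside the family of generalised squashes of~\cite{BHHS}, for each fixed value $b\in(0,1]$ of its first parameter.
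\end{theorema}

Theorem~\ref{thm:islands} in Section~\ref{sec:islands} is a statement for general families. The generalised squashes are circular $4$-gons with parameters $(b,c)$ that tend to stadia as $c\to\infty$. The main conjecture of B\'alint \emph{et al.}~\cite{BHHS} asserts that, for each $b<1$, they are ergodic for all large $c$. Theorem~\ref{E} refutes it for every $b\in(0,1)$.

Let us compare these results with related work. Circular polygons have been simulated since Benettin and Strelcyn~\cite{BS}, and the change of angle across one of their nodes was computed in~\cite{Hub,BHHS}. Bunimovich and Grigo~\cite{BG} found islands in $C^2$ smoothings of stadia. In the other direction, Fan and Hasselblatt~\cite{FH} recently proved the ergodicity of certain lemon billiards, which are strictly convex but have corners. Near the boundary, our maps resemble the standard map with a large parameter, for which Duarte~\cite{Dua} obtained islands at generic parameters. They also resemble a model of Fermi acceleration in which De Simoi~\cite{DS} found islands and an escaping set of full dimension. Theorems~\ref{B} and~\ref{E} are billiard counterparts of those results.

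Some questions remain. We prove Theorems~\ref{C} and~\ref{D} only when every node is a jump. We do not decide whether some exceptional circular polygon is ergodic, nor whether circular polygons have positive metric entropy. Positive entropy has recently been obtained for the standard map at large parameters~\cite{OAI,Sli}. In our setting the effective parameter is of order $1/\theta$, so it is large only in part of the phase space.

The proofs rest on one system of equations. Let $x_i$ be the direction of the chord that passes the $i$-th node, measured from the tangent there. Once the number of impacts on each arc is prescribed, the trajectories are the solutions of
\[
x_i^2=G_i+R_i(x_{i-1},x_i,x_{i+1}),
\]
where $G_i$ is explicit and $R_i$ is of higher order. This is an anti-integrable limit in the sense of Aubry and Abramovici~\cite{AA}. We solve it by contraction, and we obtain hyperbolicity from diagonal dominance, as in~\cite{AMB}. The idea of coding by impact numbers and signs comes from~\cite{CRR}. Islands are born when some $G_i$ changes sign. Nodes without a jump produce bounded kicks, like those of De Simoi and Dolgopyat~\cite{DD}, and we handle them with Sard's theorem.

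The paper is organised as follows. Section~\ref{sec:ovals} introduces coordinates and Section~\ref{sec:passage} derives the equations above. Sections~\ref{sec:symbolic} and~\ref{sec:dim} prove Theorems~\ref{A} and~\ref{B} for curved polygons. Theorems~\ref{C}, \ref{D} and~\ref{E} are proved in Sections~\ref{sec:speed}, \ref{sec:periodic} and~\ref{sec:islands}. Section~\ref{sec:weak} completes Theorems~\ref{A} and~\ref{B}. Two lemmas that do not involve billiards are proved in the appendices.

\section{Piecewise smooth ovals}\label{sec:ovals}

In this section we fix notation and describe short chords in two ways.

Let $\Gamma_0,\dots,\Gamma_{k-1}$ be the arcs in counter-clockwise order, with indices modulo $k$. Let $A_j$ be the initial point of $\Gamma_j$, and let $\rho_j^-$ and $\rho_j^+$ be the radii of curvature just before and just after $A_j$. If $\kappa$ denotes the curvature, we set
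\[
\ell_j=\int_{\Gamma_j}\kappa^{2/3}\rmd s,\quad
\lambda_j=(\rho_j^+/\rho_j^-)^{1/3},\quad
\omega_j^-=\min\{\lambda_j^{1/2},\lambda_j^{-1}\},\quad
\omega_j^+=\max\{\lambda_j^{1/2},\lambda_j^{-1}\}.
\]
At a jump, $\omega_j^-<1<\omega_j^+$. For a circular polygon with radii $r_j$ and central angles $\delta_j$ we have $\ell_j=\delta_jr_j^{1/3}$ and $\lambda_j=(r_j/r_{j-1})^{1/3}$.

The letters $c,C$ denote positive constants that depend only on $\Gamma$, and $a\asymp b$ means $c\le a/b\le C$. We write $\Oi(\epsilon)$ for a function that is $\Or(\epsilon)$ together with its derivatives of any fixed order.

Prolong each $\Gamma_j$ slightly to a smooth immersed arc of positive curvature. Parametrise it by $u$, where $\rmd u=\kappa^{2/3}\rmd s$ and $\Gamma_j=\{0\le u\le\ell_j\}$. Lazutkin~\cite{Laz} showed that, with $y=4\kappa^{-1/3}\sin(\theta/2)$, the billiard map of such an arc is smooth up to $y=0$ and has the form
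\[
(u,y)\mapsto\big(u+y+\Or(y^3),\ y+\Or(y^4)\big).
\]
We describe a short chord with endpoints $u<u'$ by $X=(u+u')/2$ and $Y=u'-u$. The map that sends a chord to the next one is then smooth up to $Y=0$, and
\begin{equation}\label{eq:T}
T(X,Y)=\big(X+Y+\Or(Y^4),\ Y+\Or(Y^4)\big).
\end{equation}
At either endpoint of the chord, the angle with the arc is
\begin{equation}\label{eq:angle}
\theta=\tfrac12\kappa^{1/3}Y\big(1+\Or(Y^2)\big).
\end{equation}

Near a node $A$ we also describe an oriented line by its angle $x$ with the tangent at $A$ and its signed distance $d$ to $A$, positive when $A$ lies on its right. These \emph{line coordinates} are the same for the two arcs that meet at $A$, and $\rmd x\,\rmd d$ is the invariant area.

\begin{lemma}\label{lem:line}
Consider one of the two prolonged arcs through $A$. Let $\rho$ be its radius of curvature at $A$, measure $X$ from $A$, and put $W=Y^2/4$. Then $(X,W)\mapsto(x,d)$ extends to a smooth local diffeomorphism at the origin, with
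\begin{equation}\label{eq:line}
x=\rho^{-1/3}X+\Or(X^2+W),\qquad 2d=(W-X^2)\big(\rho^{1/3}+\Or(|X|+W)\big).
\end{equation}
Moreover, $2d=\rho^{1/3}W-\rho x^2+axW+bx^3+E$, where $a,b$ are constants and $E$ is a combination of $W^2$, $x^2W$ and $x^4$ with smooth coefficients.
\end{lemma}

\begin{proof}
Write the arc as the graph of $g(w)=w^2/(2\rho)+\Or(w^3)$ over its tangent, so that $w=\rho^{2/3}u+\Or(u^2)$. For the chord with abscissas $w,w'$,
\[
\tan x=\frac{g(w')-g(w)}{w'-w},\qquad
\frac d{\cos x}=-ww'\,\frac{g(w')/w'-g(w)/w}{w'-w}.
\]
Hence $x$ and $d/(uu')$ are smooth symmetric functions of $(u,u')$. By Whitney's theorem on even functions, they are smooth in $(X,W)$. Since $-uu'=W-X^2$, we obtain~\eqref{eq:line}, whose Jacobian at the origin is nonzero. The last formula is the Taylor expansion of $2d$ in $(x,W)$, with $x$ of weight one and $W$ of weight two.
\end{proof}

In particular, $d\ge0$ exactly when the chord straddles $A$, and $d=0$ exactly when $A$ is an endpoint. If $d\ge0$, then $Y^2\asymp x^2+d$.

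\section{The fundamental lemma for passages}\label{sec:passage}

In this section we eliminate the impacts inside each arc and keep one unknown per node.

\begin{definition}
A \emph{passage} along $\Gamma_j$ with $n$ impacts is a sequence of short chords $(X_l,Y_l)=T^l(X_0,Y_0)$, $0\le l\le n$, of the prolonged arc, the first near $A_j$ and the last near $A_{j+1}$. We denote the line coordinates of these two chords by $(x,d)$ and $(x',d')$. The passage is \emph{real} if $d,d'\ge0$.
\end{definition}

The $n$ reflections of a real passage occur on $\Gamma_j$ itself. Real passages along consecutive arcs form a piece of billiard trajectory exactly when the last line of each is the first line of the next. By~\eqref{eq:T}, a real passage satisfies $Y_l=Y_0(1+\Or(Y_0^2))$ and $nY_0=\ell_j+\Or(Y_0)$, so
\begin{equation}\label{eq:apriori}
1/Y_l=n/\ell_j+\Or(1),\qquad 0\le l\le n .
\end{equation}
Since $Y^2\asymp x^2+d$ on both sides of a node, $Y$ changes by a bounded factor there. Therefore, if $\theta_t$ is small enough, then during any prescribed number of turns before and after time $t$ the trajectory consists of real passages with $n\asymp1/\theta_t$. An impact at $A_j$ is counted on $\Gamma_j$.

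Given a large number $\nu$, the \emph{scaled coordinates} of a chord near a node are $P=X/Y$ and $Q=1/Y-\nu$, with $X$ measured from the node. The chord straddles the node when $|P|\le1/2$. For bounded $(P,Q)$, Lemma~\ref{lem:line} gives
\begin{equation}\label{eq:scaled}
\begin{split}
\nu x&=\rho^{-1/3}P+\Oi(1/\nu),\\
2d&=\frac{\rho^{1/3}}{4\nu^2}-\rho x^2+\frac1{\nu^3}\Big(-\frac{\rho^{1/3}}2Q+\psi(P)+\Oi(1/\nu)\Big),
\end{split}
\end{equation}
where $\psi$ is a polynomial and derivatives are taken in $(P,Q)$.

\begin{lemma}\label{lem:shear}
If $P$, $Q$ and $n-\ell_j\nu$ are bounded, then the passage with $n$ impacts that starts at $(P,Q)$ ends at
\[
P'=P-\ell_jQ+(n-\ell_j\nu)+\Oi(1/\nu),\qquad Q'=Q+\Oi(1/\nu).
\]
\end{lemma}

\begin{proof}
Use the variables $(X,\eta)$ with $\eta=\nu Y$, and let $S_s(X,\eta)=(X+s\eta,\eta)$. By~\eqref{eq:T}, $T=S_{1/\nu}+\Oi(\nu^{-3})$. The map $S_{-n/\nu}\circ T^n$ is the composition of the $n=\Or(\nu)$ maps $S_{-(l+1)/\nu}\circ T\circ S_{l/\nu}$, each equal to ${\rm id}+\Oi(\nu^{-3})$. Hence $T^n=S_{n/\nu}+\Oi(\nu^{-2})$. Now substitute $X=P/(\nu+Q)$ and $\eta=\nu/(\nu+Q)$.
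\end{proof}

\begin{lemma}[Fundamental lemma]\label{lem:fund}
Let $n$ be large and $\nu=n/\ell_j$. There is a smooth family of passages along $\Gamma_j$ with $n$ impacts, parametrised by $(x,x')$ in the rectangle
\begin{equation}\label{eq:box}
|x|\le(\rho_j^+)^{-1/3}/\nu,\qquad |x'|\le(\rho_{j+1}^-)^{-1/3}/\nu,
\end{equation}
that contains every real passage with $n$ impacts. In this family,
\[
2d=\frac{(\rho_j^+)^{1/3}}{4\nu^2}-\rho_j^+x^2+\frac{\phi(\nu x,\nu x')}{\nu^3},\qquad
2d'=\frac{(\rho_{j+1}^-)^{1/3}}{4\nu^2}-\rho_{j+1}^-x'^2+\frac{\tilde\phi(\nu x,\nu x')}{\nu^3},
\]
where $\phi,\tilde\phi=\Oi(1)$ uniformly in $n$, $|\partial_2\phi|\ge c$ and $|\partial_1\tilde\phi|\ge c$.
\end{lemma}

\begin{proof}
Consider the parallelogram $|P|\le2$, $|P-\ell_jQ|\le2$. On it, by~\eqref{eq:scaled} and Lemma~\ref{lem:shear}, the map
\[
(P,Q)\mapsto\big((\rho_j^+)^{1/3}\nu x,\ (\rho_{j+1}^-)^{1/3}\nu x'\big)
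\]
is $\Oi(1/\nu)$-close to the linear isomorphism $(P,Q)\mapsto(P,P-\ell_jQ)$. So it is injective and its image contains $[-1,1]^2$. This defines the family. A real passage has bounded $Q$ by~\eqref{eq:apriori}, and $|P|,|P'|\le1/2$, so it belongs to the family.

Up to errors $\Oi(1/\nu)$, the inverse map gives $P=(\rho_j^+)^{1/3}\nu x$, $P'=(\rho_{j+1}^-)^{1/3}\nu x'$ and $Q=Q'=(P-P')/\ell_j$. Insert this in~\eqref{eq:scaled} at both nodes. The formulas follow, and both $\partial_2\phi$ and $-\partial_1\tilde\phi$ equal $(\rho_j^+\rho_{j+1}^-)^{1/3}/(2\ell_j)+\Or(1/\nu)$.
\end{proof}

\emph{From here until Section~\ref{sec:weak}, $\Gamma$ is a curved polygon.} Passage number $i\in\Z$ runs along $\Gamma_i$, has $n_i$ impacts, and starts with the line $(x_i,d_i)$. We put $\nu_i=n_i/\ell_i$.

Suppose that $\nu_{i-1}\asymp\nu_i$ are large. Equating the two values of $d_i$ given by Lemma~\ref{lem:fund}, we see that passages $i-1$ and $i$ match exactly when the \emph{node equation}
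\begin{equation}\label{eq:node}
x_i^2=G_i+R_i(x_{i-1},x_i,x_{i+1}),\qquad
G_i=\frac{(\rho_i^+)^{1/3}}{4(\rho_i^+-\rho_i^-)}\Big(\frac1{\nu_i^2}-\frac1{\lambda_i\nu_{i-1}^2}\Big)
\end{equation}
holds. The function $R_i$ depends on $n_{i-1}$ and $n_i$, and for each multi-index $\gamma$,
\begin{equation}\label{eq:R}
\partial^\gamma R_i=\Or\big(\nu_i^{|\gamma|-3}\big),\qquad |\partial R_i/\partial x_{i\pm1}|\ge c\,\nu_i^{-2}.
\end{equation}
When~\eqref{eq:node} holds, $2d_i=H_i+\Or(\nu_i^{-3})$, where
\begin{equation}\label{eq:H}
H_i=\frac{(\rho_i^+)^{1/3}}{4\nu_i^2}-\rho_i^+G_i=\frac{(\rho_i^-)^{1/3}}{4\nu_{i-1}^2}-\rho_i^-G_i
=\frac{\rho_i^-(\rho_i^+)^{1/3}}{4(\rho_i^+-\rho_i^-)}\Big(\frac{\lambda_i^2}{\nu_{i-1}^2}-\frac1{\nu_i^2}\Big).
\end{equation}
Factoring the differences of squares, we find that $G_i$ and $H_i$ are, in some order, the numbers
\begin{equation}\label{eq:margins}
\nu_i-\omega_i^-\nu_{i-1},\qquad \omega_i^+\nu_{i-1}-\nu_i,
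\end{equation}
multiplied by positive factors $\asymp\nu_i^{-3}$.

\section{Symbolic dynamics}\label{sec:symbolic}

In this section we prove Theorem~\ref{A} for curved polygons.

The \emph{code} of a trajectory made of real passages is the sequence $(n_i,\varsigma_i)_{i\in\Z}$, where $\varsigma_i$ is the sign of $x_i$. We represent the trajectory by the point of $\M$ given by the first impact of passage $0$. The return map $F$ sends this point to the first impact of passage $k$. Codes carry the product topology.

\begin{definition}
Fix constants $B,\nu_\star>0$. A sequence $(n_i)$ is \emph{admissible} if, for all $i$,
\[
\nu_i\ge\nu_\star,\qquad \omega_i^-\nu_{i-1}+B\le\nu_i\le\omega_i^+\nu_{i-1}-B .
\]
Let $\Qf$ be the space of codes with admissible $(n_i)$ and arbitrary signs $\varsigma_i\in\{-,+\}$. Let $\sigma:\Qf\to\Qf$ be the shift by $k$ places.
\end{definition}

Taking blocks of $k$ entries as symbols, $\sigma$ is a Markov shift on a countable alphabet.

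\begin{proposition}\label{prop:exist}
If $B$ and $\nu_\star$ are large enough, the following properties hold.
\begin{enumerate}[(a)]
\item Two consecutive passages of any trajectory, with $\nu_i\ge\nu_\star$, satisfy
$\omega_i^-\nu_{i-1}-B\le\nu_i\le\omega_i^+\nu_{i-1}+B$.
\item If the impact numbers of a trajectory are admissible, then $|x_i|\ge\nu_i^{-3/2}$ and $d_i>0$ for all $i$.
\item Every element of $\Qf$ is the code of a trajectory.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $x_i^2\ge0$ and $d_i\ge0$, both $G_i$ and $H_i$ are at least $-C\nu_i^{-3}$. Apply~\eqref{eq:margins}.

(b) By~\eqref{eq:margins}, admissibility gives $G_i,H_i\ge cB\nu_i^{-3}$. For large $B$ it follows that $G_i+R_i\ge\nu_i^{-3}$ everywhere, and that $d_i>0$ whenever~\eqref{eq:node} holds.

(c) Let $I_i$ be the interval $|x_i|\le\min\{(\rho_i^+)^{-1/3}/\nu_i,\ (\rho_i^-)^{-1/3}/\nu_{i-1}\}$. As $H_i>0$, formula~\eqref{eq:H} shows that $\sqrt{G_i}$ lies in the middle half of $I_i$. Hence
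\[
(x_i)\mapsto\Big(\varsigma_i\sqrt{G_i+R_i(x_{i-1},x_i,x_{i+1})}\Big)
\]
maps $\prod_iI_i$ to itself. By~\eqref{eq:R} and $G_i+R_i\ge\nu_i^{-3}$, its Lipschitz constant in the supremum norm is $\Or(\nu_\star^{-1/2})$. Its fixed point solves all node equations and has $d_i>0$, so it is a trajectory with the given code.
\end{proof}

Uniqueness holds on a larger set. Given $L>0$, a trajectory is \emph{regular} if it consists of real passages with $\nu_i\ge\nu_\star$, $d_i>0$ and $|x_i|\ge L\nu_i^{-2}$ for all $i$. Let $\mathcal R$ be the set of points that represent regular trajectories.

These trajectories avoid the nodes, so $F$ extends smoothly to a neighbourhood of each point of $\mathcal R$. By Lemma~\ref{lem:fund}, each pair $(x_i,x_{i+1})$ is a system of local coordinates there. For a tangent vector $v$ we put $v_i=\rmd x_i(v)$ and $\|v\|=\max\{|v_0|,|v_1|\}$. Uniform hyperbolicity refers to this norm, which is equivalent to the Euclidean one on compact subsets of $\mathcal R$.

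\begin{proposition}\label{prop:hyp}
If $L$ is large enough, the map that assigns to a point its code is a homeomorphism from $\mathcal R$ onto its image, and $F|_{\mathcal R}$ is uniformly hyperbolic.
\end{proposition}

\begin{proof}
Since $d_i>0$ and $x_i\ne0$, each entry of the code is locally constant. So the map is continuous.

Take two regular trajectories whose codes agree for $|i|\le l$, and put $\Delta_i=x_i-\tilde x_i$. Subtracting their node equations gives, for $|i|<l$,
\begin{equation}\label{eq:diff}
|x_i+\tilde x_i|\,|\Delta_i|\le C\nu_i^{-2}\big(|\Delta_{i-1}|+|\Delta_i|+|\Delta_{i+1}|\big).
\end{equation}
The signs agree, so $|x_i+\tilde x_i|\ge2L\nu_i^{-2}$. For large $L$ we get $|\Delta_i|\le\frac14\max\{|\Delta_{i-1}|,|\Delta_{i+1}|\}$. All $x_i$ are bounded, so $|\Delta_0|,|\Delta_1|\le C4^{-l}$. The point is a continuous function of $(n_0,x_0,x_1)$. Hence the map is injective and its inverse is continuous.

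Differentiating~\eqref{eq:node} gives in the same way
\begin{equation}\label{eq:cone}
|v_i|\le\tfrac14\max\{|v_{i-1}|,|v_{i+1}|\}.
\end{equation}
Thus $|v_i|\ge|v_{i-1}|$ implies $|v_{i+1}|\ge4|v_i|$. So $DF$ maps the cone $\{|v_1|\ge|v_0|\}$ into $\{|v_1|\ge4|v_0|\}$ and expands its vectors by at least $4^k$. Symmetrically, $DF^{-1}$ does the same with the cone $\{|v_0|\ge|v_1|\}$. This is the cone criterion for uniform hyperbolicity.
\end{proof}

\begin{theorem}\label{thm:conj}
Let $\Lambda$ be the set of points whose impact numbers are admissible. If $\nu_\star$ is large, then $F|_\Lambda$ is uniformly hyperbolic and the code is a topological conjugacy between $F|_\Lambda$ and $\sigma:\Qf\to\Qf$. This shift is topologically mixing and contains the full $N$-shift for every $N$.
\end{theorem}

\begin{proof}
If $\nu_\star\ge L^2$, then $\Lambda\subset\mathcal R$. The first claim follows from Propositions~\ref{prop:exist} and~\ref{prop:hyp}.

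The possible values of each $\nu_i$ have gaps at most $K=\max_j1/\ell_j$. Since $\omega_j^-<1<\omega_j^+$, all transitions with $|\nu_i-\nu_{i-1}|\le K+1$ are admissible when $\nu_\star$ is large. Two given values can then be joined in any sufficiently large number of steps, by interpolating linearly and rounding up. This proves mixing. Finally, all transitions between values in $[\nu,\nu+NK]$ are admissible when $\nu$ is large, which gives a full $N$-shift.
\end{proof}

The set $\Lambda$ accumulates on $\partial\M$, because $\theta\asymp1/\nu_i$ along passage $i$.

We turn to the semiconjugacy $h$ of~\cite[Section~6]{CRR}. It is a continuous surjection from a set $\mathcal I$ of trajectories that avoid the nodes onto a shift space. Its symbols record the number of impacts on each arc and the sign of $x$ on the chord that leaves the arc. So $h$ is our code, up to a relabelling. The impact numbers exceed thresholds $\chi_j$, which are taken large in~\cite{CRR}. For consecutive arcs with radii $r,r'$, central angles $\delta,\delta'$ and impact numbers $n,n'$, the admissibility condition of~\cite{CRR} implies
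\begin{equation}\label{eq:CRR}
|n'-\alpha n|>\alpha+1,\qquad \alpha=(\delta'/\delta)\sqrt{r'/r}.
\end{equation}

\begin{theorem}\label{thm:CRR}
Let $\Gamma$ be a circular polygon. If the thresholds $\chi_j$ are large enough, then $h$ is a homeomorphism and the return map on $\mathcal I$ is uniformly hyperbolic.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:hyp}, it suffices to show that these trajectories are regular. Let $\theta,\theta'$ be the constant angles on two consecutive arcs. Let $x_-,x,x_+$ be the directions at their three nodes. Each impact turns the direction by twice the angle, so
\[
2n\theta=\delta+x-x_-,\qquad 2n'\theta'=\delta'+x_+-x,\qquad |x_-|\le\theta,\quad|x_+|\le\theta'.
\]
At the middle node, $d=r(\cos x-\cos\theta)=r'(\cos x-\cos\theta')$.

Suppose that regularity fails there, so that $x=\Or(n^{-2})$. Then $\sqrt{r'}\,\theta'=\sqrt r\,\theta\,(1+\Or(n^{-2}))$. Also, $\delta/(2\theta)$ and $\delta'/(2\theta')$ differ from $n$ and $n'$, respectively, by at most $1/2+\Or(1/n)$. Hence $|n'-\alpha n|\le(\alpha+1)/2+\Or(1/n)$. This contradicts~\eqref{eq:CRR} for large $n$.
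\end{proof}

\section{The dimension of the final motions}\label{sec:dim}

In this section we prove Theorem~\ref{B} for curved polygons. The idea is that a passage expands distances by $\Or(\nu_i)$, while we have almost $\nu_i$ choices for it.

\begin{lemma}\label{lem:dim}
For each $\epsilon\in(0,1/4)$ there is $\nu_\epsilon$ with the following property. Let $(\bar\nu_i)_{i\in\Z}$ be real numbers with $\bar\nu_i\ge\nu_\epsilon$, and assume that every sequence $(n_i)$ with
\begin{equation}\label{eq:window}
|\nu_i-\bar\nu_i|\le\bar\nu_i^{1-\epsilon}\qquad\forall i\in\Z
\end{equation}
is admissible. Then the points of $\Lambda$ that satisfy~\eqref{eq:window} form a set of Hausdorff dimension at least $2\beta$, where $\beta=(1-2\epsilon)/(1+2\epsilon)$.
\end{lemma}

\begin{proof}
Let $K$ be a large constant. Fix one value of $\nu_0$ and take all signs positive. For each $i\ne0$, select at least $\bar\nu_i^{1-2\epsilon}$ possible values of $\nu_i$ that satisfy~\eqref{eq:window} and are at mutual distance at least $K$. Choose the $\nu_i$ independently and uniformly among the selected values. Theorem~\ref{thm:conj} turns this into a probability measure on $\Lambda$, which we study in the smooth coordinates $(x_0,x_1)$.

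Take two of these trajectories with $|\Delta_0|,|\Delta_1|\le r$, where $\Delta_i=x_i-\tilde x_i$. Suppose that $l\ge1$ is the first positive index with $\nu_l\ne\tilde\nu_l$. For $1\le i<l$ they solve the same node equation. The lower bound in~\eqref{eq:R} and $|x_i+\tilde x_i|\le C/\bar\nu_i$ give
\[
|\Delta_{i+1}|\le C\bar\nu_i\max\{|\Delta_{i-1}|,|\Delta_i|\}.
\]
Hence $|\Delta_l|\le rD_l^{1+\epsilon}$ if $\nu_\epsilon$ is large, where $D_l=\bar\nu_1\cdots\bar\nu_{l-1}$.

On the other hand, $|G_l-\tilde G_l|\ge cK\bar\nu_l^{-3}$. For large $K$ this dominates the terms $R_l$ and $\tilde R_l$. So $|x_l^2-\tilde x_l^2|\ge\bar\nu_l^{-3}$, and $|\Delta_l|\ge c\bar\nu_l^{-2}$.

Since $\bar\nu_{i-1}\asymp\bar\nu_i$, for each fixed $J$ and all $l>J$ we have $\log D_l\ge J\log\bar\nu_l-CJ^2$. As $D_l\to\infty$, it follows that $\log\bar\nu_l=o(\log D_l)$. Combining the two bounds on $|\Delta_l|$, we obtain
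\[
D_l^{1+2\epsilon}\ge c'/r,
\]
where $c'>0$ depends only on $\epsilon$ and $(\bar\nu_i)$.

Let $l(r)$ be the least $l\ge1$ that satisfies this inequality. In a set of diameter $r$, all our points share $\nu_1,\dots,\nu_{l(r)-1}$. These values have probability at most $D_{l(r)}^{-(1-2\epsilon)}\le(r/c')^\beta$. The same argument applies to the negative indices, which are independent of the positive ones. So every set of diameter $r$ has measure $\Or(r^{2\beta})$, and the mass distribution principle ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B} for curved polygons]
Fix $\omega>1$ with $[\omega^{-1},\omega]\subset(\omega_j^-,\omega_j^+)$ for all $j$. Let $\bar\nu_i=\nu\omega^{s_i}$, where $s_i\ge0$ and $|s_i-s_{i-1}|\le1$. Given $\epsilon$, Lemma~\ref{lem:dim} applies when $\nu$ is large.

Along passage $i$ we have $\theta\asymp1/\bar\nu_i$. The forward motion is therefore bounded, asymptotic or oscillatory according as $s_i$ is bounded, tends to infinity, or does neither, as $i\to+\infty$. The backward motion can be chosen independently. If $s_i=|i|$, then the impacts of passage $i$ occur at times $|t|\asymp\bar\nu_i$ for $|i|\ge2$, so $|t|\theta_t\asymp1$. Letting $\epsilon\to0$ shows that all these sets have dimension two.
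\end{proof}

\section{The optimal constant in the linear speed}\label{sec:speed}

In this section we prove Theorem~\ref{C}. For the point $z\in\Gamma_j$ with parameter $u\in[0,\ell_j)$, we define
\begin{equation}\label{eq:Theta}
\Theta(z)=\frac{\kappa(z)^{1/3}}2\Big(u+\sum_{l\ge1}\frac{\ell_{j-l}}{\omega_j^+\omega_{j-1}^+\cdots\omega_{j-l+1}^+}\Big),
\end{equation}
where $\kappa$ is the curvature of $\Gamma_j$. The series converges geometrically, and $\Theta\asymp1$.

\begin{proof}[Proof of Theorem~\ref{C}]
Suppose that impact $t$ belongs to passage $i$ and has parameter $u$. By~\eqref{eq:angle} and~\eqref{eq:apriori}, this passage contains $u\nu_i+\Or(1)$ earlier impacts, and
\begin{equation}\label{eq:ttheta}
t\theta_t=\tfrac12\kappa(z_t)^{1/3}\big(1+\Or(1/\nu_i)\big)\,t/\nu_i .
\end{equation}

For the lower bound, it suffices to consider times $t\to+\infty$ along which $\theta_t\to0$. Fix $J$. For large $t$, the $J$ preceding passages have angles that tend to zero, so they take place after time $0$. Hence
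\[
t\ge u\nu_i+\sum_{l=1}^J\ell_{i-l}\nu_{i-l}-C .
\]
Proposition~\ref{prop:exist}(a) gives $\nu_{i-l}/\nu_i\ge(\omega_i^+\cdots\omega_{i-l+1}^+)^{-1}-o(1)$ for $l\le J$. Insert this in~\eqref{eq:ttheta} and let $J\to\infty$.

For the second claim, fix $\epsilon\in(0,1/4)$ and a large $\nu$. Put
\[
\bar\nu_i=\nu\quad(i\le0),\qquad \bar\nu_i=\omega_i^+\bar\nu_{i-1}-\bar\nu_{i-1}^{1-\epsilon/2}\quad(i\ge1).
\]
The subtracted term dominates both $B$ and the widths in~\eqref{eq:window}, so Lemma~\ref{lem:dim} applies. The resulting trajectories satisfy $\nu_i/\nu_{i-1}\ge1+c$ for $i\ge1$, and $\nu_i/\nu_{i-1}-\omega_i^+\to0$. They also satisfy $t=u\nu_i+\sum_{l=1}^i\ell_{i-l}\nu_{i-l}+\Or(1)$. By~\eqref{eq:ttheta} and dominated convergence, $t\theta_t/\Theta(z_t)\to1$. Let $\epsilon\to0$.
\end{proof}

\section{The number of periodic trajectories}\label{sec:periodic}

In this section we prove Theorem~\ref{D}. Put $m=kp$ and
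\begin{equation}\label{eq:polytope}
K_p=\Big\{w\in\R^m:\ \sum_iw_i=1,\quad \omega_i^-\frac{w_{i-1}}{\ell_{i-1}}\le\frac{w_i}{\ell_i}\le\omega_i^+\frac{w_{i-1}}{\ell_{i-1}}\quad\forall i\in\Z/m\Z\Big\}.
\end{equation}
This is a compact polytope on which all coordinates are positive. Let $V_p$ be the volume of its projection onto the first $m-1$ coordinates, with $V_p=1$ if $m=1$. The point $w^*\in K_p$ proportional to $(\ell_i)$ satisfies all the inequalities strictly, so $V_p>0$.

Theorem~\ref{thm:conj} does not cover the sequences $(n_i)$ near the boundary of $qK_p$. For those we use the following lemma, proved in Appendix~\ref{app:mult}.

\begin{lemma}\label{lem:mult}
Given $m$ and $M$, there is $\epsilon>0$ with the following property. Let $\Omega\subset[-M,M]^m$ be a box, let $|g_i|\le M$, and let $\phi_i$ have $C^{2^m}$ norm at most $\epsilon$ on $\Omega$. Then the system $\xi_i^2=g_i+\phi_i(\xi)$, $1\le i\le m$, has at most $2^m$ solutions in $\Omega$.
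\end{lemma}

\begin{proof}[Proof of Theorem~\ref{D}]
A trajectory in $\Pi(p,q)$ has a chord that subtends an arc of length $\Or(1/q)$. For large $q$ it therefore consists of $m$ real passages with $\nu_i\asymp q$, where constants may now depend on $p$. We first count \emph{marked} trajectories, in which one of the $p$ passages along $\Gamma_0$ is labelled $0$. Each of them has a vector $(n_0,\dots,n_{m-1})$ with sum $q$.

Let $K^\pm$ be the images of $K_p$ under the homotheties with centre $w^*$ and ratios $1\pm C/q$. If $C$ is large, Proposition~\ref{prop:exist}(a) shows that every vector that occurs lies in $qK^+$. Also, every integer vector in $qK^-$ extends periodically to an admissible sequence. Each of the polytopes $qK^\pm$ contains $V_pq^{m-1}+\Or(q^{m-2})$ integer points.

By Theorem~\ref{thm:conj}, an admissible vector gives exactly $2^m$ marked trajectories, one for each periodic choice of signs. For any other vector, put $\xi_i=qx_i$. By~\eqref{eq:R}, the node equations become $\xi_i^2=q^2G_i+\Oi(1/q)$, with $q^2G_i$ bounded. Lemma~\ref{lem:mult} allows at most $2^m$ solutions. So the number of marked trajectories is $2^mV_pq^{m-1}+\Or(q^{m-2})$.

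Each trajectory has $p$ different markings, unless it repeats a $(p/s,q/s)$-periodic trajectory with $s\ge2$. In that case $m\ge2$, and the number of such repetitions is $\Or(q^{m/2-1})=\Or(q^{m-2})$.
\end{proof}

\section{Elliptic islands}\label{sec:islands}

In this section we prove Theorem~\ref{E}. An \emph{$\epsilon$-island} is a closed topological disc that is invariant under some power of $f$, contains an elliptic periodic point in its interior, and has all its iterates in $\{0<\theta<\epsilon\}$. A billiard with an $\epsilon$-island, $\epsilon<\pi$, is not ergodic.

Our islands are born in saddle-centre bifurcations~\cite{Mey}. We use the following form of that mechanism, proved in Appendix~\ref{app:fold}.

\begin{lemma}\label{lem:fold}
Let $\Phi_l\to\Phi$ in $C^\infty$ be area and orientation preserving maps defined near the origin of the $(x,w)$ plane, with $\Phi_l(x,0)=(x,e_l(x))$. Assume that:
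\begin{enumerate}[(i)]
\item $e=\lim e_l$ satisfies $e(0)=e'(0)=0\ne e''(0)$;
\item each $e_l$ has two distinct zeros, and both tend to $0$;
\item the first component of $\Phi$ has nonzero $w$-derivative at the origin.
\end{enumerate}
Then, for large $l$, the map $\Phi_l$ and all area preserving maps close enough to it in $C^\infty$ have an invariant disc with an elliptic fixed point in its interior. These discs shrink to the origin as $l\to\infty$.
\end{lemma}

\begin{theorem}\label{thm:islands}
Let $(\Gamma^\mu)$ be a continuous family of circular $k$-gons, with $\mu$ in a manifold. Assume that
\[
\alpha(\mu)=(\delta_0/\delta_{-1})\sqrt{r_0/r_{-1}}
\]
is not constant on any nonempty open set. Then, for each $\epsilon>0$, the parameters for which there is an $\epsilon$-island contain an open dense set.
\end{theorem}

\begin{proof}
The estimates of Section~\ref{sec:passage} are locally uniform in $\mu$. The quantity $G_0$ changes sign when $n_0/n_{-1}$ crosses $\alpha(\mu)$. Fix a parameter $\mu_0$. We find an open set of parameters with $\epsilon$-islands inside any small ball around $\mu_0$.

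\emph{Choice of the impact numbers.} Take a large multiple $m$ of $k$. At $\mu_0$, choose positive numbers $\bar\nu_i$, $i\in\Z/m\Z$, with $\bar\nu_0/\bar\nu_{-1}=\lambda_0^{1/2}$ and with all the other consecutive ratios equal. Those ratios are close to $1$, so they lie in the intervals $(\omega_i^-,\omega_i^+)$. Put $\bar n_i=\ell_i\bar\nu_i$, so that $\bar n_0/\bar n_{-1}=\alpha(\mu_0)$.

Choose $\mu_1$ in the ball with $\alpha(\mu_1)\ne\alpha(\mu_0)$, and join it to $\mu_0$ by a path in the ball. Change $\bar n_0$ slightly so that $\bar n_0/\bar n_{-1}$ lies strictly between $\alpha(\mu_0)$ and $\alpha(\mu_1)$. Let $n_i=\lfloor q\bar n_i\rfloor$ with $q$ large. Along the path we then have $H_i\ge cq^{-2}$ for all $i$, and $G_i\ge cq^{-2}$ for $i\ne0$. At its two ends, $|G_0|\ge cq^{-2}$ with opposite signs. Here $c$ does not depend on $q$.

\emph{Reduction to one equation.} Set $x_0=x_m=x$. Solve the equations $x_i=\sqrt{G_i+R_i}$, $0<i<m$, by contraction, as in Proposition~\ref{prop:exist}(c). By~\eqref{eq:R}, the functions $qx_i$ are $\Oi(1)$ in the variable $qx$. We obtain $m$ matching passages that lead from a line $(x,\gamma_\mu(x))$ at $A_0$ to a line $(x,\gamma_\mu(x)+e_\mu(x))$ at $A_0$. By Lemma~\ref{lem:fund},
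\[
2e_\mu(x)=(\rho_0^+-\rho_0^-)E_\mu(x),\qquad E_\mu(x)=x^2-G_0-R_0\big(x_{m-1}(x),x,x_1(x)\big).
\]
We have $E_\mu'=2x+\Or(q^{-2})$ and $E_\mu''=2+\Or(1/q)$. So $E_\mu$ has a nondegenerate minimum at a point $x=\Or(q^{-2})$, with value $-G_0+\Or(q^{-3})$. Near that point all $d_i$ are positive, so the passages form a true trajectory that avoids the nodes.

\emph{The bifurcation.} Fix $q$ so large that $\theta<\epsilon/2$ along these trajectories. The minimum of $E_\mu$ has opposite signs at the ends of the path. So there are parameters $\mu_l\to\mu_*$ on the path such that the minimum is negative at $\mu_l$ and zero at $\mu_*$.

Let $\Phi_\mu$ be the map $f^{n_0+\dots+n_{m-1}}$ in the area preserving coordinates $x$ and $w=d-\gamma_\mu(x)$. Translate $x$ so that the minimum of $E_{\mu_*}$ is at the origin. Then $\Phi_\mu(x,0)=(x,e_\mu(x))$, and hypotheses (i) and (ii) of Lemma~\ref{lem:fold} hold.

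If (iii) failed, there would be a nonzero tangent vector with $v_0=v_m=0$. Inequality~\eqref{eq:cone} holds for $0<i<m$, because $x_i\asymp1/q$ there. It would force all $v_i$ to vanish, which is impossible. So Lemma~\ref{lem:fold} gives an $\epsilon$-island for all parameters near $\mu_l$, when $l$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
If a family satisfies the hypothesis of Theorem~\ref{thm:islands}, both conclusions follow from that theorem and Baire's theorem, with $\epsilon=1,\frac12,\frac13,\dots$ It remains to check the hypothesis.

Circular $k$-gons form a manifold, because the condition that the curve closes is linear of rank two in the radii~\cite[Section~2]{CRR}. Passing to a parallel curve adds a constant to all radii and keeps the angles. This changes $\alpha$, since $r_0\ne r_{-1}$.

A generalised squash~\cite{BHHS} is built on a trapezoid whose base and legs have length $1$ and whose top has length $b$. Each side is the chord of one arc. The parameter $c>1$ is the radius $r_0$ over a leg divided by the radius $r_{-1}$ over the base. Let $\gamma$ be the base angle, which depends only on $b$. Tangency at a base vertex gives $\delta_{-1}+\delta_0=2\pi-2\gamma$, and $2r_j\sin(\delta_j/2)=1$ for $j=-1,0$. Hence
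\[
c=\cos\gamma+\sin\gamma\,\cot(\delta_0/2),\qquad
\alpha^2=\frac{\delta_0^2/\sin(\delta_0/2)}{\delta_{-1}^2/\sin(\delta_{-1}/2)} .
\]
As $c$ increases, $\delta_0$ decreases and $\delta_{-1}$ increases. The function $\delta^2/\sin(\delta/2)$ is increasing on $(0,2\pi)$. So $\alpha$ is strictly decreasing in $c$.
\end{proof}

\section{Nodes without a jump}\label{sec:weak}

In this section $\Gamma$ is any piecewise smooth oval, and we finish the proofs of Theorems~\ref{A} and~\ref{B}.

\begin{lemma}\label{lem:kick}
At a node that is not a jump, the scaled coordinates of a line with respect to the incoming and the outgoing arc satisfy, on bounded sets,
\[
P^+=P^-+\Oi(1/\nu),\qquad Q^+=Q^-+g(P^-)+\Oi(1/\nu),
\]
where $g$ is a polynomial with $g(\pm1/2)=0$.
\end{lemma}

\begin{proof}
The pair $\big(\nu x,\ \nu^3(2d+\rho x^2)-\rho^{1/3}\nu/4\big)$ is the same for both arcs, since $\rho$ is. By~\eqref{eq:scaled}, as a function of $(P^\pm,Q^\pm)$ it is $\Oi(1/\nu)$-close to the diffeomorphism $(P,Q)\mapsto(\rho^{-1/3}P,-\rho^{1/3}Q/2+\psi^\pm(P))$. Composing one map with the inverse of the other gives the formulas. If $P^-=\pm1/2$, the node is an endpoint of both chords. Then~\eqref{eq:angle} gives $Y^+=Y^-(1+\Or(\nu^{-2}))$, so $Q^+-Q^-=\Or(1/\nu)$.
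\end{proof}

Suppose that $\Gamma$ has no jump. By~\eqref{eq:apriori} and Lemma~\ref{lem:kick}, $1/Y$ changes by $\Or(1)$ from one passage to the next. If $\nu=1/\theta_t$ is large compared with $1/\theta_0$, then impact $t$ is preceded, after time $0$, by at least $c\nu$ passages with at least $c\nu$ impacts each. So $t\ge c^2\nu^2$. This is the last claim of Theorem~\ref{B}.

\begin{theorem}\label{thm:weak}
If $\Gamma$ has at least one jump, there is a set $\Lambda$ with all the properties stated in Theorems~\ref{A} and~\ref{B}.
\end{theorem}

\begin{proof}
A \emph{side} is the part of $\Gamma$ between two consecutive jumps. In this proof the index $i$ runs over the jumps and the sides that follow them.

\emph{Step 1: a fundamental lemma for sides.} Fix a side. To each of its arcs, associate the shear $(P,Q)\mapsto(P-\ell_jQ,Q)$. To each of its interior nodes, associate the kick $(P,Q)\mapsto(P,Q+\hat g(P))$, where $\hat g$ is the $1$-periodic extension of $g|_{[-1/2,1/2]}$. Let $\Psi:(P,Q)\mapsto(P',Q')$ be the composition of these maps in their natural order.

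By Lemma~\ref{lem:kick}, $\hat g$ is Lipschitz. So $\Psi$ is a bi-Lipschitz area preserving map of $\R^2$. It is smooth outside the closed null set $Z$ of points that arrive at a kick with $P\in\frac12+\Z$. Moreover $P'=P-\ell Q+\Or(1)$, where $\ell>0$ is the sum of the $\ell_j$ in the side. Hence the Lipschitz map $(P,Q)\mapsto(P,P')$ is onto. It sends $Z$ to a null set. By Sard's theorem, almost every pair $(P,P')$ is therefore the image of a point outside $Z$ at which $\partial P'/\partial Q\ne0$. We call such a pair \emph{good}.

Fix a good pair $(P_*,P_*')\in(0,1/2)^2$ and a small neighbourhood $U$ of such a preimage. Let $\mathcal N_\eta$ be the set of $\nu$ such that every $\ell_j\nu$ is within $\eta$ of an integer. This set has bounded gaps, by the uniform recurrence of linear flows on tori.

Let $\eta$ be small and let $\nu\in\mathcal N_\eta$ be large. Apply Lemmas~\ref{lem:shear} and~\ref{lem:kick} in turn, choosing on each arc the integer $n$ that brings $P$ back to $(-1/2,1/2)$. We find that the chords in $U$ travel along the side without hitting a node, and that the map from entry to exit is $C^1$-close to $\Psi$. So these trajectories can be parametrised by $(x,x')$ in a rectangle
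\begin{equation}\label{eq:smallbox}
\big|(\rho_i^+)^{1/3}\nu x-P_*\big|\le\zeta,\qquad \big|(\rho_{i+1}^-)^{1/3}\nu x'-P_*'\big|\le\zeta,
\end{equation}
where $\zeta>0$ does not depend on $\nu$.

By~\eqref{eq:scaled}, the formulas of Lemma~\ref{lem:fund} hold on this rectangle, with $\phi$ and $\tilde\phi$ bounded in $C^1$. The lower bounds on $|\partial_2\phi|$ and $|\partial_1\tilde\phi|$ hold as well. Indeed, if $Q$ and $Q'$ are written as functions of $(P,P')$ along $\Psi$, area preservation shows that $\partial Q/\partial P'$ and $-\partial Q'/\partial P$ both equal the reciprocal of the nonzero derivative $\partial P'/\partial Q$ above. Thus~\eqref{eq:node} holds at the jumps, and~\eqref{eq:R} holds for $|\gamma|\le1$.

\emph{Step 2: a cycle of good pairs.} If $\nu_i/\nu_{i-1}=\tau\in(\omega_i^-,\omega_i^+)$, then the direction $x_i=\sqrt{G_i}$ satisfies $(\rho_i^+)^{1/3}\nu_ix_i=P_i^+(\tau)$ and $(\rho_i^-)^{1/3}\nu_{i-1}x_i=P_i^-(\tau)$, where
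\[
P_i^+(\tau)=\sqrt{\frac{\rho_i^+(1-\tau^2/\lambda_i)}{4(\rho_i^+-\rho_i^-)}},\qquad
P_i^-(\tau)=\sqrt{\frac{\rho_i^-(\lambda_i/\tau^2-1)}{4(\rho_i^+-\rho_i^-)}} .
\]
Both functions are diffeomorphisms from $(\omega_i^-,\omega_i^+)$ onto $(0,1/2)$.

Let $k'$ be the number of jumps and $m=3k'$. Consider $m$-periodic sequences $\tau_i\in(\omega_i^-,\omega_i^+)$ with $\tau_1\cdots\tau_m=1$. They form a hypersurface through $(1,\dots,1)$. As $m\ge3$, each projection onto a pair $(\tau_i,\tau_{i+1})$ is a submersion on it. So we can choose the sequence in such a way that $\big(P_i^+(\tau_i),P_{i+1}^-(\tau_{i+1})\big)$ is good for side $i$, for every $i$, and $\tau_0,\tau_{k'},\tau_{2k'}$ are distinct. Apply Step~1 to these $m$ pairs with a common $\eta$. Let $(\beta_i)$ be a positive $m$-periodic sequence with $\beta_i/\beta_{i-1}=\tau_i$.

\emph{Step 3: the shift.} Take $\mathcal N\subset\mathcal N_\eta$ with bounded gaps, and so widely spaced that the entry chord determines $\nu\in\mathcal N$. This is possible because $1/Y-\nu=Q$ is bounded on each $U$. We now call $(\nu_i)$ admissible if
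\[
\nu_i\in\mathcal N,\qquad \nu_i\ge\nu_\star\beta_i,\qquad |\nu_i/\nu_{i-1}-\tau_i|\le\eta' .
\]
If $\eta'$ is small, then $G_i\asymp\nu_i^{-2}$, and $\sqrt{G_i}$ lies in the middle half of both intervals that~\eqref{eq:smallbox} allows for $x_i$. For large $\nu_\star$, the map $(x_i)\mapsto(\sqrt{G_i+R_i})$ is therefore a contraction of the product of the intersections of these intervals. Its fixed point is a trajectory with $x_i\asymp1/\nu_i$.

Let $\Lambda$ be the set of points that represent these trajectories. Since $\tau_0,\tau_{k'},\tau_{2k'}$ are distinct, so are the corresponding values of $P^+$. Hence, for small $\eta'$, the first return to $\Lambda$ takes exactly three turns. The trajectories avoid the nodes, so each $\nu_i$ is locally constant on $\Lambda$.

The proofs of Proposition~\ref{prop:hyp} and Lemma~\ref{lem:dim} use only~\eqref{eq:node}, the bounds~\eqref{eq:R} with $|\gamma|\le1$, and the fact that the possible values of $\nu_i$ have bounded gaps. They apply unchanged. So $F|_\Lambda$ is uniformly hyperbolic and conjugate to the shift by $m$ places on admissible sequences.

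Finally, every transition is admissible if the numbers $\nu_i/\beta_i$ and $\nu_{i-1}/\beta_{i-1}$ are at least $\nu_\star$ and their ratio is close enough to $1$. The proof of mixing and of the existence of full shifts in Theorem~\ref{thm:conj} thus applies to $\nu_i/\beta_i$. The proof of Theorem~\ref{B} in Section~\ref{sec:dim} applies with $\bar\nu_i=\nu\beta_i\omega^{s_i}$ and $\omega>1$ close to $1$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:mult}}\label{app:mult}

Put $D=2^m$ and suppose that $Z=\{z_0,\dots,z_D\}$ is a set of $D+1$ solutions. Let $\mathcal P$ be the space of polynomials of degree at most $D$ on $\R^m$, with a fixed norm. We use Kergin interpolation in Micchelli's form~\cite{Mic}. If $\phi\in C^D(\Omega)$ and $S_l$ is the standard $l$-simplex, then
\[
\mathcal K\phi(\xi)=\sum_{l=0}^D\int_{S_l}\phi^{(l)}\Big(z_0+\sum_{a=1}^ls_a(z_a-z_0)\Big)(\xi-z_0,\dots,\xi-z_{l-1})\,\rmd s
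\]
belongs to $\mathcal P$ and agrees with $\phi$ on $Z$. The formula shows that $\|\mathcal K\phi\|\le C\|\phi\|_{C^D}$, where $C$ depends only on $m$ and $M$.

By successive division, each $\pi\in\mathcal P$ can be written as
\[
\pi=\pi_0+\sum_{i=1}^m(\xi_i^2-g_i)\pi_i,
\]
where $\pi_0$ has degree at most one in each variable. The polynomials $\pi_i$ depend linearly on $\pi$, with bounds that depend only on $m$ and $M$. Define $\mathcal S\pi=\mathcal K\big(\sum_{i\ge1}\phi_i\pi_i\big)$. Then $\|\mathcal S\|\le1/2$ if $\epsilon$ is small, and $\pi-\mathcal S\pi=\pi_0$ on $Z$.

Since ${\rm id}-\mathcal S$ is invertible, every element of $\mathcal P$ agrees on $Z$ with a polynomial of degree at most one in each variable. Such polynomials form a space of dimension $D$. But every function on $Z$ is the restriction of an element of $\mathcal P$, and these functions form a space of dimension $D+1$. This is a contradiction. \qed

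\section{Proof of Lemma~\ref{lem:fold}}\label{app:fold}

We use Moser's small twist theorem~\cite[Theorem~3]{Mos}. Let $\Omega(I)$ be smooth with $\Omega'\ne0$ on a compact interval. There are $r$ and $\eta>0$, independent of $\varepsilon\in(0,1]$, such that every map of the annulus
\[
(\varphi,I)\mapsto\big(\varphi+\varepsilon\Omega(I)+\varepsilon\psi_1(\varphi,I),\ I+\varepsilon\psi_2(\varphi,I)\big),\qquad \|\psi_1\|_{C^r},\|\psi_2\|_{C^r}<\eta,
\]
under which each essential closed curve meets its image, has an invariant essential closed curve.

Write
\[
\Phi_l(x,w)=\big(x+w\,a_l(x,w),\ w+e_l(x)+w\,b_l(x,w)\big).
\]
By (iii), $a_l(0,0)\to a\ne0$. Area preservation at $w=0$ gives $b_l(x,0)=a_l(x,0)e_l'(x)$. Denote the two zeros of $e_l$ by $c_l\pm\varepsilon^2$, where $\varepsilon=\varepsilon_l\to0$. Then $e_l(x)=\big((x-c_l)^2-\varepsilon^4\big)h_l(x)$, where $h_l$ converges in $C^\infty$ and $h_l(0)\to h=e''(0)/2\ne0$.

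Substitute $x=c_l+\varepsilon^2X$ and $w=\varepsilon^3Y$. On compact sets of the $(X,Y)$ plane we have $b_l=\Oi(\varepsilon^2)$, so
\[
\Phi_l={\rm id}+\varepsilon\big(V+o(1)\big),\qquad V(X,Y)=\big(aY,\ h(X^2-1)\big),
\]
where $o(1)$ tends to zero in every $C^r$ norm.

The Hamiltonian field $V$ has a centre at the point $(X_0,0)$ with $X_0=\pm1$ and $ahX_0<0$. The closed orbits around it fill the interior of a homoclinic loop, and their periods tend to infinity near the loop. Hence the frequency has nonzero derivative on some annulus of closed orbits. In action-angle variables on that annulus, $\Phi_l$ has the form required by Moser's theorem for large $l$. The intersection property holds because $\Phi_l$ preserves area on the whole disc.

So $\Phi_l$ has an invariant curve around $(X_0,0)$, which bounds an invariant disc. The point $(X_0,0)$ is fixed by $\Phi_l$, with trace $2+a_le_l'=2+2ahX_0\varepsilon^2(1+o(1))$. It is therefore elliptic. For fixed $l$, both the ellipticity and the hypotheses of Moser's theorem persist under small area preserving perturbations. \qed

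\end{document}
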